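\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\BA}{\mathbb A}\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}\newcommand{\BZ}{\mathbb Z}
\newcommand{\CD}{\mathcal D}\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}\newcommand{\CO}{\mathcal O}
\newcommand{\CV}{\mathcal V}\newcommand{\CZ}{\mathcal Z}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\diag}{\mathrm{diag}}\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Res}{\mathrm{Res}}\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cov}{\mathrm{cov}}\newcommand{\N}{\mathrm N}
\newcommand{\bs}{\backslash}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Howe duality and $L$-functions for loop groups]{Howe Duality and Standard $L$-functions for $(\GL_n,\GL_n)$ Type Dual Pairs of Loop Groups}
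\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study theta liftings between two full loop groups of type $\GL$ over $\BQ$. In equal rank, every unramified Hecke eigenform lifts to multiples of itself, not all zero, which are given by its standard $L$-function. We prove that these $L$-functions have a meromorphic continuation and a functional equation. We also prove that the theta functions of the pair $(\GL_m,\GL_n)$ are complete on the loop group of $\GL_n$ exactly when $m\ge n$.
\end{abstract}

\section{Introduction}

For the dual pair $(\GL_n,\GL_n)$, theta lifting is another form of the theory of Godement and Jacquet \cite{GJ}: a cusp form lifts to a multiple of itself, and the multiple is a value of its standard $L$-function. Weil representations and theta functionals for loop groups were constructed by Zhu \cite{Z}. They have led to a Siegel--Weil formula \cite{GZ}, to a tower property \cite{LZ}, and to the theorem of Chen and Zhu \cite{CZ} that a classical cusp form on $\GL_n$ lifts to an Eisenstein series on the loop group of $\GL_n$. In these works the theta integral is taken over a parabolic subgroup such as $\GL_n[[t]]$, and the form being lifted comes from a finite dimensional group. Here both members of the pair are full loop groups. We determine the correspondence in equal rank, and obtain a Godement--Jacquet theory for automorphic forms on loop groups.

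The statements require some notation, which Sections 2 and 3 make precise. Fix a loop rotation parameter $0<r<1$ and put
\[
\tau=-\log r,\qquad w(y)=\exp\big(-(\log y)^2/2\tau\big).
\]
Let $G_n=\GL_n(\BR((t)))$ and $\Gamma_n=\GL_n(\BZ((t)))$, and let $K_n$ be the group of real polynomial loops that are unitary on $|t|=r$. The quotient $X_n=\Gamma_n\bs G_n/K_n$ is compact, and $X_1$ is an abelian group. We account for the central extension by automorphy factors, and speak of functions of \emph{level} $k$. The product of functions of levels $k$ and $2n-k$ can be integrated over $X_n$. Thus the square integrable functions of the critical level $n$ form a Hilbert space $\CH$.

The theta kernel $\Theta(g,h)$ on $G_m\times G_n$ has level $n$ in $g$ and level $m$ in $h$. For a character $\chi$ of $X_1$ and a locally integrable $\phi$ of level $2n-m$ on $G_n$, we define the \textbf{theta lifting}
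\begin{equation}\label{lift}
\Theta_\chi\phi(g)=\int_{X_n}\Theta(g,h)\,\chi(\det h/\det g)\,\phi(h)\,dh .
\end{equation}
At each place $v$ of $\BQ$ there are Hecke operators
\[
T_v(\xi)\phi(g)=\int\phi(ga)\,\xi(\det a)\,d\nu_v(a),
\]
where $\nu_p$ is a Haar measure on $M_n(\BZ_p[[t]])$ and $\nu_\infty$ is a Gaussian measure. Like the classical $T(p^k)$, the operator $T_p(\xi)$ averages over sublattices with a weight depending on their determinant. A \textbf{Hecke eigenform} is a nonzero continuous function of level $n$ that is an eigenfunction of all $T_v(\xi)$. Its standard $L$-function is $L(s,\phi)=\prod_vL_v(s,\phi)$. Here $L_v(s,\phi)$ is the eigenvalue for $\xi(d)=|d(0)|_v^{s-(n+1)/2}$, with $d$ replaced by $r^{n/2}d$ when $v=\infty$. We write $\phi\otimes\chi$ for $\phi\cdot(\chi\circ\det)$.

\begin{thm}\label{A}
Let $m=n$. The space $\CH$ has an orthonormal basis of Hecke eigenforms, and each system of eigenvalues has finite multiplicity. Every Hecke eigenform satisfies $\Theta_\chi\phi=\Lambda(\phi\otimes\chi)\,\phi$, where
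\begin{equation}\label{Lambda}
\Lambda(\phi)=\sqrt{2\pi\tau}\,e^{-\tau n^2/8}\int_{\mathrm{Re}\,s\gg0}L(s,\phi)\,e^{\tau(s-1/2)^2/2}\,\frac{ds}{2\pi i},
\end{equation}
and $\Lambda(\phi\otimes\chi)\ne0$ for infinitely many $\chi$. In particular $\Theta(g,h)=\sum_\phi\Lambda(\phi)\phi(g)\overline{\phi(h)}$ in the $L^2$ sense.
\end{thm}

\begin{thm}\label{B}
Let $\phi$ be a Hecke eigenform. The Euler product $L(s,\phi)$ converges absolutely for $\mathrm{Re}\,s\gg0$ and is not identically zero. It extends to a meromorphic function on $\mathbb C$ with finitely many poles. There is an integer $\iota\geq0$ such that
\[
L(s,\phi)=r^{-\iota(s+(\iota-1)/2)}\,L(1-\iota-s,\bar\phi).
\]
\end{thm}

\begin{thm}\label{C}
If $m\ge n$, the functions $h\mapsto\Theta(g,h)\chi(\det h)$ span a uniformly dense subspace of the continuous functions of level $m$ on $G_n$. Hence every nonzero $\phi$ has a nonzero lifting. If $m<n$, an infinite dimensional space of continuous $\phi$ has all its liftings equal to zero.
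\end{thm}

No cuspidality is assumed. The integer $\iota$ is zero exactly when $\phi$ has a nonzero constant term along $1+tM_n[[t]]$. In general it plays the role of the irregularity of a connection. We treat only everywhere unramified vectors over $\BQ$, and we do not prove that the multiplicities in Theorem \ref{A} equal one.

The main local ingredient is a symmetry of products of random matrix power series (Proposition \ref{local}), which makes the Hecke operators commute. At finite places the closest earlier results are the commuting Hecke operators at the critical level of \cite{BK1,BKPW,EFK}. At the real place our operators are loop versions of the Baxter operators of \cite{GLO}. Their commutativity was suggested by the dualities of \cite{Ga}, and the proof adapts a limit theorem of Krishnapur \cite{Kr}. Nonvanishing comes from highly ramified twists, in the spirit of \cite{JS}. For Theorem \ref{B} we choose a minimal pair of lattices, modelled on Deligne's good lattices \cite{D}, and remove singular terms by a differential operator as in \cite{SS}.

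Section 2 sets up the theta kernel and integration over $X_n$. Section 3 is devoted to Hecke operators. Theorem \ref{C} and the spectral decomposition are proved in Section 4, and the $L$-functions are studied in Section 5.

\section{The Theta Kernel}

The theta function below is the theta functional of \cite[\S3.5]{CZ} on translates of a Gaussian. Its description by covolumes follows \cite{Ka,L}. Reduction theory and the measure on $X_n$ go back to Garland \cite{G1,G2}; see also \cite{BK2,PS}. We give the short proofs of what we use.

\subsection{Lattices}
We usually drop the index $n$. The coefficient of $t^k$ in $x$ is $x_k$, and $\N x=|\det x_0|$, with the idele norm in the adelic case. Let $\psi$ be the character of $\BA/\BQ$ with $\psi_\infty(x)=e^{2\pi ix}$. The letters $B,C$ often denote constants that may change from line to line.

Put $P(F)=\GL_n(F[[t]])$, $U(F)=1+tM_n(F[[t]])$, $P=P(\BR)$, $\Gamma_P=P(\BZ)$ and $\varpi=\diag(t,1,\dots,1)$. A \textbf{lattice} in a space over $F((t))$ is a free $F[[t]]$-submodule of full rank, and $L_0$ is the standard one. Any two lattices are joined by a chain of inclusions of colength one. Moreover $\mathrm O(n)$ and $\GL_n(\BZ)$ are transitive on real and rational lines respectively. It follows that $G=PK$, that $\Gamma$ is generated by $\Gamma_P$ and $\varpi$, and that $\Gamma_P\bs\Gamma$ is the set of lattices in $\BQ((t))^n$. Since $P\cap K=\mathrm O(n)$, we always represent points of $G/K$ by elements of $P$. Let
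\[
Y=\Gamma_P\bs P/\mathrm O(n)=P(\BQ)\bs P(\BA)/\mathrm O(n)P(\hat\BZ).
\]
Its measure $dg$ is the product of the invariant probability measure on $U(\BZ)\bs U(\BR)$ and the measure $|\det g_0|^{-n}dg_0$, where $dg_0$ is Lebesgue measure.

Give real matrix Laurent polynomials the norm $\|x\|^2=\sum_k|x_k|^2r^{2k+1}$, where $|\cdot|$ is the Hilbert--Schmidt norm. It is invariant under $K$, and it induces a Euclidean norm on the quotient of any two nested real lattices. Let $g\in P_m$ and $h\in P_n$, and let $L'\subset L$ be lattices in $M_{m\times n}(\BQ((t)))$. The integral points of $L/L'$, normed through the map $x\mapsto g^{-1}xh$, form a Euclidean lattice $\CE(L/L')$. Write $\cov(L,L')$ for its covolume, and extend this multiplicatively to all pairs of lattices. Note that $\CE(t^kL/t^{k+1}L)=r^k\CE(L/tL)$.

For a Euclidean lattice put $\vartheta(\CE)=\sum_{x\in\CE}e^{-\pi|x|^2}$. By Poisson summation $\cov(\CE)\vartheta(\CE)=\vartheta(\CE^*)$, and a translated Gaussian sum is at most the untranslated one. Hence $\vartheta(\CE)\le\vartheta(\CE')\vartheta(\CE/\CE')$ for $\CE'\subset\CE$ primitive.

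\subsection{The Theta Measure}
On the countable set of elements of $M_{m\times n}(\BZ((t)))$ modulo $L$, let $\mu_L$ be the measure with masses $\cov(L_0,L)e^{-\pi|x|^2}$, where $|x|$ is the quotient norm.

\begin{prop}\label{measure}
There is a finite measure $\mu_{g,h}$ on $M_{m\times n}(\BZ((t)))$ whose image modulo $t^NL$ has density $1+o(1)$ with respect to $\mu_{t^NL}$ as $N\to\infty$, for every lattice $L$. It has the following properties.
\begin{enumerate}[(i)]
\item Its mass $\theta(g,h)$ is positive and continuous, and $\theta(g,h)=\theta(h,g)$.
\item For $\gamma\in\Gamma_m$ and $\delta\in\Gamma_n$, the map $x\mapsto\gamma^{-1}x\delta$ carries $\mu_{\gamma g,\delta h}$ to $\cov(\gamma^{-1}L_0\delta,L_0)\,\mu_{g,h}$.
\item If $m=n$, the singular matrices have measure zero.
\end{enumerate}
\end{prop}

\begin{proof}
The mass of $\mu_{L_0}$ is at most $\prod_{k<0}\vartheta(r^k\CE(L_0/tL_0))<\infty$. Let $L'\subset t^NL$. By Poisson summation in $\CE(t^NL/L')$, the image of $\mu_{L'}$ has a density with respect to $\mu_{t^NL}$ which differs from $1$ by at most
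\[
\prod_{k\ge N}\vartheta\big(r^{-k}\CE(L/tL)^*\big)-1 .
\]
This tends to zero. So the images converge to a consistent family, and Kolmogorov's theorem gives $\mu_{g,h}$. Property (ii) follows by transport of structure. The same bounds show that
\begin{equation}\label{thetalim}
\theta(g,h)=\lim_{N\to\infty}\cov(L_0,t^NL_0)\,\vartheta\big(\CE(t^{-N}L_0/t^NL_0)\big),
\end{equation}
locally uniformly in $g_0,h_0$. The pairing $\Res\,\tr(xy)$ puts the Euclidean lattices attached to $(g,h)$ and $(h,g)$ in duality. This gives (i).

A singular matrix is a zero of some minor $f$ at which $df\neq0$. For (iii) it is therefore enough to treat the zero set $S$ of $f$ in a coset of some $t^NL_0$ on which $df$ has constant order and constant leading coefficient $l$. Let $k$ be large. By Taylor's formula, the points of $S$ in one class modulo $t^k$ have their coefficients $x_k$ in one translate of $\ker l$. With $\CE=\CE(L_0/tL_0)$ we get
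\[
\mu_{g,h}(S)\le C\,\cov(r^k\CE)\,\vartheta(r^k(\CE\cap\ker l))=O(r^k).\qedhere
\]
\end{proof}

\subsection{Automorphic Functions}
Write $\cov_g$ for the covolume attached to the pair $(1,g)$ with $m=1$. For $\gamma\in\Gamma$ put
\[
j(\gamma,g)=\cov_g(L_0\gamma,L_0),\qquad J_k(\gamma,g)=j(\gamma,g)^k\,\frac{w(\N(\gamma g))}{w(\N g)} .
\]
These are cocycles, trivial on $\Gamma_P$. We have $w(r^cy)=r^{c^2/2}y^cw(y)$. So if $y$ is the distance from the first row of $g_0$ to the span of the other rows, then
\begin{equation}\label{Jgen}
J_k(\varpi,g)=r^{(1-k)/2}\,y^{-k}\,\N g .
\end{equation}
A function on $G/K$ has \textbf{level $k$} if $\phi(\gamma g)=J_k(\gamma,g)\phi(g)$. Let $C_k$ be the space of continuous ones. The factor $J_n$ is unchanged when $g$ is multiplied by a real scalar, and $J_n(t,g)=1$. Hence $\phi(rg)=\phi(g)$ in level $n$.

We define the theta kernel by
\[
\Theta(g,h)=w(\N h/\N g)\,\theta(g,h)=\Theta(h,g).
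\]
For $\delta=\varpi$ and $\gamma=1$, the factor in Proposition \ref{measure}(ii) is $(r^{1/2}y)^{-m}\N g$, with $y$ attached to $h$. By \eqref{Jgen}, $\Theta$ has level $m$ in $h$. By symmetry it has level $n$ in $g$.

\begin{lem}\label{red}
For $g$ in a compact subset of $P$, only finitely many lattices satisfy $\cov_g(L,L_0)\le B$. The points of $Y$ at which $L_0$ minimizes $\cov_g(\,\cdot\,,L_0)$ lie in a compact set. If $g_0$ is close to $1$, then $L_0$ is the only minimizer.
\end{lem}

\begin{proof}
Let $V_k\subset\BZ^n$ consist of the integral vectors that are coefficients of $t^k$ in $L\cap t^kL_0$, normed by $g_0$. Filtering by the $t^kL_0$ and comparing graded pieces gives
\[
\cov_g(L,L_0)\ge\prod_{k<0}\cov(r^{k+1/2}V_k)\prod_{k\ge0}\cov\big(r^{k+1/2}(\BZ^n/V_k)\big)^{-1}.
\]
Let $\epsilon$ be the least covolume of a nonzero primitive sublattice of $\BZ^ng_0$ or of its dual. A factor equals $1$ if its group is zero, and is at least $\epsilon r^{-|k+1/2|}$ otherwise. This proves the last assertion. It also shows that $\cov_g(L,L_0)\le B$ forces $t^aL_0\subset L\subset t^{-a}L_0$ with $a$ bounded. The first assertion follows, since a Euclidean lattice has finitely many primitive sublattices of bounded covolume.

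If $L_0$ is a minimizer, compare it with $tL_0$ and with $L_0+\BQ t^{-1}v$. We get $\N g\le r^{-n/2}$, and $|vg_0|\ge r^{1/2}$ for all nonzero $v\in\BZ^n$. Now apply Mahler's criterion.
\end{proof}

Let $\beta(g)$ be the reciprocal of the number of minimizers if $L_0$ is one of them, and $0$ otherwise. Then $\beta$ has compact support in $Y$, and $\sum_{\Gamma_P\bs\Gamma}\beta(\gamma g)=1$. We norm $C_k$ by the supremum over this support. For $F$ with automorphy factor $J_kJ_{2n-k}=J_n^2$ we put $\int_XF=\int_Y\beta F\,dg$. For a function $f$ on $Y$ we form the Eisenstein series
\[
E_k(f)(g)=\sum_{\gamma\in\Gamma_P\bs\Gamma}J_k(\gamma,g)^{-1}f(\gamma g),\qquad E=E_n .
\]
If $f\in C_c(Y)$ the sum is locally finite, by Lemma \ref{red} and the formula $j(\gamma,g)=\theta(1,\gamma g)/\theta(1,g)$. A continuous partition of unity shows that $C_k=E_k(C_c(Y))$. Averaging over $1+t^NM_n[[t]]$, we see that a dense subspace of $C_k$ comes from $f$ of \textbf{finite depth}, that is, depending only on $g$ modulo some $t^N$.

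\begin{lem}\label{int}
If $f\geq0$ and $\phi\geq0$ has level $2n-k$, then $\int_XE_k(f)\phi=\int_Yf\phi\,dg$.
\end{lem}

\begin{proof}
Let $\gamma\in\Gamma$, and let $\Gamma'\subset\Gamma_P\cap\gamma^{-1}\Gamma_P\gamma$ be a subgroup containing some $1+t^NM_n(\BZ[[t]])$. We claim that the map $g\mapsto\gamma g$ from $\Gamma'\bs G/K$ to $\gamma\Gamma'\gamma^{-1}\bs G/K$ satisfies $d(\gamma g)=J_n(\gamma,g)^{-2}dg$. By unfolding, the claim does not depend on $\Gamma'$. So the $\gamma$ that satisfy it form a group, which contains $\Gamma_P$.

Take $\gamma=\varpi$. Write $Q=P\cap\varpi^{-1}P\varpi$ as the product of its pro-unipotent radical and $\GL_1\times\GL_{n-1}$. By the Iwasawa decomposition of $\GL_n(\BR)$, the measure on $Q(\BZ)\bs G/K$ is $C\rho(m)^{-1}du\,dm$. Here $du$ is a probability measure and $\rho(m)=|m_{11}|^n/|\det m|$. For $\varpi Q\varpi^{-1}$ the measure is $C\rho(m)\,du\,dm$, with the same $C$. Multiplication by $\varpi$ preserves $du$ and multiplies $m$ by $\diag(r,1,\dots,1)$. Thus $d(\varpi g)=r^{n-1}\rho(m)^2dg$, which is the claim by \eqref{Jgen}.

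Changing variables on each double coset $\Gamma_P\gamma\Gamma_P$, we obtain
\[
\int_Y\beta(g)\sum_\gamma J_n(\gamma,g)^{-2}(f\phi)(\gamma g)\,dg=\int_Y(f\phi)(g)\sum_\gamma\beta(\gamma g)\,dg.\qedhere
\]
\end{proof}

\section{Hecke Operators}

In this section $m=n$.

\subsection{Unfolding}
Let $\nu_\infty$ be the Gaussian probability measure on $M_n(\BR[[t]])$ under which the $a_k$ are independent, with densities proportional to $e^{-\pi r^{2k+1}|a_k|^2}$. Let $\nu_p$ be the additive Haar measure on $M_n(\BZ_p[[t]])$ with $\nu_p(P(\BZ_p))=1$. Their restricted product $\nu$ is a measure on $P(\BA)$. Put
\[
\CD_\infty=\BR[[t]]^\times/\{\pm1\},\qquad \CD_p=\BQ_p[[t]]^\times/\BZ_p[[t]]^\times,
\]
and let $\CD$ be their restricted product. Then $X_1$ is the quotient of $\CD$ by $\BQ[[t]]^\times$ and by $r^\BZ\subset\CD_\infty$. We write $w$ also for the function $w\circ\N$ on $\CD$, and call a Borel function $\xi$ on $\CD$ \textbf{admissible} if $\xi/w$ is bounded. For $f$ on $Y$ define
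\[
T(\xi)f(g)=\int f(ga)\xi(\det a)\,d\nu(a),\qquad T^\vee(\xi)f(g)=\int f(ga^{-1})\xi(\det a)\,d\nu(a).
\]
The local operators $T_v(\xi_v)$ are defined in the same way. For these we take $\xi_v$ bounded, with $\N$ bounded above and below on its support. If $\xi_p$ is the characteristic function of the identity of $\CD_p$, then $T_p(\xi_p)$ is the identity operator.

\begin{prop}\label{unfold}
For admissible $\xi$, the operator $T(\xi)$ is Hilbert--Schmidt on $\CH$, with adjoint $T^\vee(\bar\xi)$. We have $T(w\chi)=\Theta_\chi$, and
\begin{equation}\label{CZ}
T(\xi)E(f)=E(T(\xi)f)\qquad(f\in C_c(Y)).
\end{equation}
\end{prop}

Formula \eqref{CZ} is the analogue, for arbitrary $f$, of the theorem of \cite{CZ}.

\begin{proof}
Let $x\in M_n(\BZ((t)))$ have $\det x=t^ke$ with $e\in\BQ[[t]]^\times$. Let $d(x)\in\CD$ be the product of $e$, embedded diagonally, and $r^k\det(g^{-1}h)$, placed at infinity. Put
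\[
k_\xi(g,h)=w(\N h/\N g)\int(\xi/w)(d(x))\,d\mu_{g,h}(x).
\]
The class $d(x)$ is compatible with the maps of Proposition \ref{measure}(ii). So $k_\xi$ has level $n$ in both variables. Also $|k_\xi|\le C\Theta$, and $k_{w\chi}$ is the kernel in \eqref{lift}.

Let $k_\xi^\circ$ be the part of the integral over $x\in P(\BQ)$. Almost every $x$ is invertible, so it lies in a unique $P(\BQ)\delta$ with $\delta\in\Gamma_P\bs\Gamma$, and likewise on the other side. Hence
\[
k_\xi(g,h)=\sum_\delta J_n(\delta,h)^{-1}k_\xi^\circ(g,\delta h)=\sum_\gamma J_n(\gamma,g)^{-1}k^\circ_\xi(\gamma g,h).
\]
By Lemma \ref{int}, everything follows once we show
\begin{equation}\label{kernel}
\int_Yk^\circ_\xi(g,h)f(h)\,dh=T(\xi)f(g),\qquad\int_Yk_\xi^\circ(g,h)f(g)\,dg=T^\vee(\xi)f(h).
\end{equation}

For the first formula we need
\[
\int_Y\int_{P(\BQ)}F(g^{-1}xh)\,d\mu_{g,h}(x)\,dh=\int F\,d\nu
\]
for $F\geq0$ on $P(\BA)/\mathrm O(n)P(\hat\BZ)$. It suffices to take $F$ continuous and compactly supported on some $\GL_n(\BA[t]/t^{N_0})$. Replacing $\mu_{g,h}$ by $\mu_{t^NL_0}$ then introduces a relative error that tends to zero uniformly. The inner integral becomes a sum over $\GL_n(\BQ[t]/t^N)$, which unfolds to an integral over $a=g^{-1}xh\in\GL_n(\BA[t]/t^N)$. The covolume factor is $(\N a)^{nN}\prod_{k<N}r^{n^2(k+1/2)}$. Its first part turns the Haar measure into the additive measure, and its second part normalizes the Gaussians. The result is $\int F\,d\nu$ for every $N\geq N_0$.

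The second formula is proved in the same way, the groups $\GL_n(\BA[t]/t^N)$ being unimodular. Absolute convergence follows from the case $\xi=w$ by positivity.
\end{proof}

\subsection{Local Theory}

\begin{prop}\label{local}
Let $(a,b)$ be distributed according to $\nu_v\times\nu_v$, and take determinants in $\CD_v$.
\begin{enumerate}[(i)]
\item $(ab,\det a,\det b)$ and $(ab,\det b,\det a)$ have the same distribution.
\item $(ab^{-1},\det a,\det b)$ and $(b^{-1}a,\det a,\det b)$ have the same distribution.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of (i) for $v=p$]
Let $\CO=\BZ_p[[t]]$, with maximal ideal $\mathfrak m$, and let $M=M_n(\CO)$ have volume one. Modulo a fixed prime element, $\det b$ is almost surely nonzero, because the quotient is an infinite compact domain. So $f=\det a$ and $f'=\det b$ are almost surely nonzero and coprime. We prove the symmetric formula
\begin{equation}\label{padic}
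\iint F(ab,f,f')\,da\,db=\vol(P(\BZ_p))\int_M\sum_{ff'=\det x}\#\big(\CO/(f,f')\big)\,F(x,f,f')\,dx,
\end{equation}
where the sum is over coprime factorizations up to units.

Given $x,f,f'$, the factorizations $x=ab$ form a single orbit $(ak,k^{-1}b)$ of $P(\BZ_p)$. Indeed $\CO^nb$ must agree with $\CO^nx$ at the height one primes dividing $f'$, and with $\CO^n$ at the others. These conditions determine a reflexive module, and reflexive $\CO$-modules are free.

Fix $(a,b)$ and consider the complex
\[
0\to M\xrightarrow{\,i\,}M^2\xrightarrow{\,D\,}M,\qquad i(y)=(ay,-yb),\quad D(u,u')=ub+au'.
\]
It is the tensor product of free resolutions of two Cohen--Macaulay modules with divisors $(f)$ and $(f')$. By Serre's intersection formula \cite[Ch.~V]{Se}, it is exact and $\#\mathrm{coker}D=\#\CO/(f,f')$.

Let $W=\mathfrak m^kM^2$ with $k$ so large that $\mathfrak m^kM\subset\mathfrak m\,\mathrm{im}D$ and $i^{-1}W\subset\mathfrak mM$. Then the quadratic term of multiplication satisfies $\mathfrak m^{2k+j}M\subset\mathfrak m^{j+1}DW$ for all $j\geq0$. Successive approximation along the $\mathfrak m^jW$ shows that multiplication carries the uniform measure on $(a,b)+W$ to the uniform measure on $ab+DW$. The stabilizer of $(a,b)+W$ in $P(\BZ_p)$ is $1+i^{-1}W$. So the union $\Omega$ of its translates has volume
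\[
\vol(P(\BZ_p))\,\frac{\vol W}{\vol(i^{-1}W)}=\vol(P(\BZ_p))\,\#\mathrm{coker}D\cdot\vol(DW).
\]
For large $k$ the ideal $(f,f')$ is constant on $\Omega$, and the first determinant of any point of $\Omega$ is coprime to the second determinant of any other. Hence each point of $ab+DW$ has exactly one orbit above it in $\Omega$. This proves \eqref{padic} on $\Omega$, and such sets cover almost all pairs.
\end{proof}

\begin{proof}[Proof of (i) for $v=\infty$]
For $O=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\mathrm O(n+N)$ consider the Liv\v sic characteristic function
\[
a_O(t)=A+tB(1-tD)^{-1}C .
\]
Multiplying $\left(\begin{smallmatrix}A&-tB\\C&1-tD\end{smallmatrix}\right)$ by $O^{-1}$ and taking determinants gives
\begin{equation}\label{detchar}
\det a_O=\pm\det(t-D)/\det(1-tD).
\end{equation}

We first prove (i) for $a_{O_1},a_{O_2}$, with $O_1,O_2$ independent and Haar distributed. Let $O_j$ act on $\BR^n\oplus H_j$ inside $\BR^n\oplus H_1\oplus H_2$, where $\dim H_j=N$. Then $a_{O_1O_2}=a_{O_1}a_{O_2}$. The products $O_1O_2$ fill out the manifold $S\subset\mathrm O(n+2N)$ on which the block $D_{21}:H_1\to H_2$ vanishes. Left multiplication by $O_1$ and right multiplication by $O_2$ are isometries that preserve the map $D_{21}$ and are transitive on $S$. So $O_1O_2$ is uniformly distributed on $S$, and the normal Jacobian of $D_{21}$ along $S$ is constant. It is nonzero, as one sees at the identity.

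Infinitesimal conjugation by $\mathrm O(2N)$ changes $D_{21}$ by $yD_1-D_2y$, where $y\in\Hom(H_1,H_2)$. The determinant of this map is, up to sign, the resultant $\mathrm R(f_1,f_2)$ of the characteristic polynomials of $D_1$ and $D_2$. It is almost surely nonzero. Coprime factorizations of $\det(t-D)$ determine invariant subspaces of $D$. So for $F\geq0$ invariant under conjugation by $\mathrm O(2N)$, the area formula gives
\[
\iint F(O_1O_2,f_1,f_2)\,dO_1dO_2=C\int_{\mathrm O(n+2N)}\sum_{f_1f_2=\det(t-D)}\frac{F(O,f_1,f_2)}{|\mathrm R(f_1,f_2)|}\,dO .
\]
The sum is over coprime monic real polynomials of degree $N$, and is symmetric in $f_1,f_2$. With \eqref{detchar} this proves (i) for $a_{O_1},a_{O_2}$.

It remains to show that the coefficients $a_k$ of $a_O$, multiplied by $\sqrt N$, converge to independent standard Gaussian matrices as $N\to\infty$. The measure $\nu_\infty$ is then obtained by rescaling $a$ and $t$. Let $e$ be the frame of the first $n$ basis vectors. Put $v_0=e$, $w_k=Ov_k$ and $v_{k+1}=w_k-ea_k$, so that $a_k=e^Tw_k$.

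Assume the convergence for $j<k$, and assume that $e,w_0,\dots,w_{k-1}$ are asymptotically orthonormal in probability. Then so are $v_0,\dots,v_k$. Write $v_k=\sum_{j<k}v_j\epsilon_j+v^\perp$ with $v^\perp$ orthogonal to the earlier $v_j$. Then $\epsilon_j\to0$ in probability, and
\[
a_k=\sum_{j<k}a_j\epsilon_j+e^TOv^\perp .
\]
Given $w_0,\dots,w_{k-1}$, the frame $Ov^\perp$ is rotation invariant in their orthogonal complement. So $\sqrt N\,e^TOv^\perp$ is asymptotically a standard Gaussian matrix independent of the past. Finally $w_k^Tw_j=v_k^Tv_j$ and $e^Tw_k\to0$, which completes the induction.
\end{proof}

\begin{proof}[Proof of (ii)]
Work modulo $t^N$, after rescaling so that $r=1$. Then $\nu_v$ has a density $\Phi$, up to a constant, which is self-dual for the pairing $\psi_v(\tr(xy)_{N-1})$. Let $\xi$ be a bounded continuous function of the determinant modulo units, with $\N$ bounded above and below on its support. Compare the densities of $ab$ in (i), and absorb the Jacobian into $\xi$. For all $x$ we get
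\[
\int\Phi(b)\Phi(b^{-1}x)\xi(\det b)\,db=\int\Phi(b)\Phi(xb^{-1})\xi(\det b)\,db .
\]
By self-duality, the two sides are the Fourier transforms of the distributions of $ab^{-1}$ and of $b^{-1}a$, each weighted by $\xi(\det b)$. So these weighted distributions agree, and $\det a$ is determined by the other two entries.
\end{proof}

\subsection{Global Theory}
Taking the product of Proposition \ref{local} over all places, and using Proposition \ref{unfold}, we obtain the following.

\begin{prop}\label{commute}
The operators $T(\xi)$ and their adjoints form a commutative family of compact operators on $\CH$.
\end{prop}

\section{Theta Lifting}

\subsection{The Case $m\ge n$}
For $d\in\BA[[t]]^\times$ write $\log(d/d_0)=\sum l_i(d)t^i$. For an odd prime $\ell$ put
\[
\chi_\ell(d)=\psi\big(l_\ell(d)-l_1(d)/\ell\big).
\]
If $d=d_0\prod_i(1-x_it^i)^{-1}$, the argument of $\psi$ is $x_\ell+(x_1^\ell-x_1)/\ell$. So $\chi_\ell$ is trivial on $\hat\BZ[[t]]^\times$, and is a character of $X_1$.

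\begin{prop}\label{approx}
Let $m=n$. There are constants $\kappa_\ell>0$ such that $\kappa_\ell^{-1}\Theta_{\chi_\ell}E(f)\to E(f)$ in $C_n$ as $\ell\to\infty$, for every $f\in C_c(Y)$ of finite depth.
\end{prop}

\begin{proof}
Write $\ell=2k-1$ and $\lambda=r^{-\ell}$, with $k$ larger than the depth of $f$. We compute $T(w\chi_\ell)f$. The coefficient $a_\ell$ enters the integrand only through $\psi(\tr(a_0^{-1}a_\ell))$. Integrating over it at $p$ forces $a\in P(\BZ_p)$. So the finite places drop out.

At infinity put
\[
a(t)=r^{-1/2}(\sqrt\lambda\,b+t^kb')(t/r),
\]
where $b$ is a polynomial of degree less than $k$. Since $2k>\ell$, the phase is linear in $b'$, and we integrate $b'$ out. As $r^{-1/2}\sqrt\lambda=r^{-k}$, we find
\[
T(w\chi_\ell)f(r^kg)=C_\ell\int f\big(g\,b(t/r)\big)\,A(b)\,e^{-\pi\lambda S(b)}\,db,
\]
where $C_\ell>0$ and
\begin{align*}
S(b)&=\sum_{i<k}\big(|b_i|^2+|(b^{-1})_i|^2\big)-2n,\\
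A(b)&=w(\N b)\,(\N b)^{-kn}\,\psi\big(\lambda\, l_\ell(\det b)-l_1(\det b)/r\ell\big).
\end{align*}
If $s_j$ are the singular values of $b_0$, then $S\ge\sum(s_j-s_j^{-1})^2+\sum_{i\ge1}|b_i|^2$. Put $\epsilon^2=k^3/\lambda$ and
\[
\Omega=\{S\le\epsilon^2\},\qquad I=\int_\Omega e^{-\pi\lambda S}db,\qquad\kappa_\ell=C_\ell I .
\]
On the cube of side $\lambda^{-1/2}$ around $b=1$ we have $S\le Ck/\lambda$. Hence $I\ge e^{-Ck^2}$.

On $\Omega$ we have $b=b_0(1+u)$, with $b_0$ within $\epsilon$ of $\mathrm O(n)$ and $\sum|u_i|\le2k\epsilon$. The terms $u$ and $u^2$ of $\log(1+u)$ have degree less than $\ell$. So $\lambda l_\ell(\det b)=O(\lambda k^3\epsilon^3)$, which tends to zero. Therefore $A(b)\to1$ and $f(gb(t/r))\to f(g)$ uniformly on $\Omega$, with supports in a fixed compact set.

Choose $f_1\in C_c(Y)$, depending only on $g_0$, with $f_1\ge|f|$ and $f_1\neq0$. Outside $\Omega$ we use $(\N b)^{-kn}\le e^{Ck(1+S)}$. For large $k$ the integrand is then at most $e^{Ck-k^3}f_1(gb_0)w(\N b)e^{-\pi S}$. Its integral is at most $Ce^{Ck-k^3}T(w)f_1(g)$. Since $T(w)f_1$ is bounded below on compact sets, we get
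\[
\big|\kappa_\ell^{-1}T(w\chi_\ell)f(r^kg)-f(g)\big|\le o(1)\,T(w)f_1(g)
\]
uniformly on $Y$. Now apply $E$ and use \eqref{CZ}. The factor $r^k$ disappears in level $n$, and the right side becomes $o(1)\,\Theta_1E(f_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C} for $m\ge n$]
Let $m=n$. By the symmetry of $\Theta$, each $\Theta_\chi\phi$ lies in the closed span of the functions $\Theta(g,\cdot)\,\bar\chi(\det\cdot)$. So the density follows from Proposition \ref{approx}.

For $m>n$ we have $\Theta(\diag(g,1_{m-n}),h)=\Theta(g,h)\,\theta(1_{m-n},h)$. Multiplication by the positive function $\theta(1_{m-n},h)$ is an isomorphism $C_n\to C_m$, which gives the density. If all liftings of $\phi$ vanish, then $\phi$ pairs to zero with $C_m$, and $\phi=0$ by Lemma \ref{int}.
\end{proof}

\subsection{The Case $m<n$}

\begin{proof}[Proof of Theorem \ref{C} for $m<n$]
Let $A\in M_n(\BZ)$ have no rational eigenvector, and let $U^1=U\cap\mathrm{SL}_n$. We claim that
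\begin{equation}\label{vanish}
\int_{U^1(\BZ)\bs U^1(\BR)}\theta(g,uh)\,\psi(\tr Au_1)\,du=0 .
\end{equation}
Use \eqref{thetalim} and unfold over the orbits of $U^1(\BZ)$. It is enough to show that the character is nontrivial on the stabilizer of every $x\in M_{m\times n}(\BQ((t)))$. Since $m<n$, there is a column $v\in\BQ[[t]]^n$ with $xv=0$ and $v_0\neq0$. Since $v_0$ is not an eigenvector, there is a row $y\in\BQ[[t]]^n$ with $yv=0$ and $y_0Av_0\ne0$. The elements $1+stvy$, $s\in\BR$, fix $x$, and the character takes the value $\psi(sy_0Av_0)$ on them. This proves the claim.

Let $f_0\geq0$ be a continuous function on $\GL_n(\BR)/\mathrm O(n)$ supported near the identity coset, and put
\[
f(ug_0)=\sum_{\gamma\in\GL_n(\BZ)}f_0(\gamma g_0)\,\psi\big(\tr(A\gamma u_1\gamma^{-1})\big).
\]
By Lemma \ref{int} and \eqref{vanish}, all liftings of $E_{2n-m}(f)$ vanish. By the last assertion of Lemma \ref{red}, $E_{2n-m}(f)=f$ on the support of $f$. Varying $f_0$ gives an infinite dimensional space.
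\end{proof}

\subsection{The Spectral Decomposition}

\begin{proof}[Proof of Theorem \ref{A}, except for \eqref{Lambda}]
By Theorem \ref{C} the $\Theta_\chi$ have no common kernel. By Proposition \ref{commute}, $\CH$ is therefore the orthogonal sum of finite dimensional joint eigenspaces of the $T(\xi)$. They consist of continuous functions, because $\Theta_\chi$ has a continuous kernel.

Let $\phi$ lie in one of them. Its eigenvalue is nonzero for some product $\xi=\otimes\xi_v$, since products generate the Borel functions. So $T_\infty(\xi_\infty)\phi\ne0$. Both $T_\infty(\xi_\infty)$ and $T_p(\xi'_p)T_\infty(\xi_\infty)$ are of the form $T(\xi')$. Hence $\phi$ is an eigenfunction of every local operator. Conversely, a Hecke eigenform is an eigenfunction of $T(\xi)$ for all products $\xi$, and hence for all admissible $\xi$.

Let $\Lambda(\phi)$ be the eigenvalue of $\Theta_1=T(w)$. The twist $\phi\otimes\chi$ is again a Hecke eigenform, and $\Theta_\chi\phi=\Lambda(\phi\otimes\chi)\phi$. The operator $\Theta_\chi$ is self-adjoint. Pairing Proposition \ref{approx} with $\phi$ therefore gives $\Lambda(\phi\otimes\chi_\ell)/\kappa_\ell\to1$.
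\end{proof}

The map $\Theta_\chi:\CH\to C_n$ is bounded, so the eigenforms span a dense subspace of $C_n$. It follows by continuity that each $T_p(\xi_p)$ preserves $C_n$.

\section{Standard $L$-functions}

Fix a Hecke eigenform $\phi$.

\subsection{Step 1: The Euler Product}
Let $\|b\|$ be the usual height on $\GL_n(\BA)$, formed from the entries of $b$ and $b^{-1}$. Put $\phi^\flat(b)=\int_{U(\BQ)\bs U(\BA)}|\phi(ub)|\,du$.

\begin{lem}\label{growth}
We have $\int_{\|b\|\le H}\phi^\flat(b)\,db\le CH^B$ for $H\geq1$.
\end{lem}

\begin{proof}
By compactness, $|\phi|$ is bounded by a positive element of $C_n$. We prove the bound for any positive $\phi\in C_n$. Again by compactness, $T(w)\phi\le C\phi$. Let $\Omega$ be a compact symmetric neighbourhood of $\mathrm O(n)$ in $\GL_n(\BR)$. Keep only those $a$ whose finite part lies in $P(\hat\BZ)$, and average over $U$. This gives $\int_{g\Omega^3}\phi^\flat\le C\phi^\flat(g)$.

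Put $I(g)=\int_{g\Omega}\phi^\flat$. For $b,b'\in\Omega$ we have $gb\Omega\subset gb'\Omega^3$, so $I(gb)\le C\phi^\flat(gb')$. Averaging over $b'$ gives $I(gb)\le CI(g)$. Hence $I$ has polynomial growth on $\GL_n(\BR)$. Finally, there are polynomially many cosets modulo $\GL_n(\hat\BZ)$ of height at most $H$. By the Hermite normal form, each has a rational representative of polynomial size.
\end{proof}

Choose $f\in C_c(Y)$ of finite depth with $\int_Yf\phi=1$, and put $F(a)=\int_Yf(g)\phi(ga)\,dg$. The eigenvalue of $T(\xi)$ is $\int F(a)\xi(\det a)\,d\nu(a)$. So it is the integral of $\xi$ against a complex measure $\lambda$ on $\CD$. Since $T(\otimes\xi_v)=\prod T_v(\xi_v)$, this is a product measure. By Lemma \ref{growth}, $|F(a)|\le C\|a_0\|^B$. Hence
\[
\CZ(z,\phi)=\int\N^z\,d\lambda=r^{-nz/2}L\big(z+\tfrac{n+1}2,\phi\big)
\]
converges absolutely for $\mathrm{Re}\,z\gg0$, and so does its Euler product. Inserting
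\[
w(y)=\sqrt{2\pi\tau}\int y^ze^{\tau z^2/2}\,\frac{dz}{2\pi i}
\]
in $\Lambda(\phi)=\int w\,d\lambda$ gives \eqref{Lambda}. This completes the proof of Theorem \ref{A}.

The product over the finite places tends to $1$ as $z\to+\infty$. Let $z\to+\infty$ with $y=\sqrt{z/2\pi r}$ a power of $r$. Under the normalized measure $(\N a)^zd\nu_\infty(a)$, the series $a/y$ concentrates on $\mathrm O(n)$, and the moments of $\|a_0/y\|$ stay bounded. Since $F(a/y)=F(a)$, the mean of $F$ tends to $F(1)=1$. So $\CZ$ is not identically zero.

\subsection{Step 2: Zeta Integrals}
Let $R=\BQ[[t]]$. Let $\sigma\in\Gamma$ satisfy $\sigma\equiv0\bmod t$, and let $c\ge n$ be the order of $\det\sigma$. Consider the groups
\[
H_\sigma=1+\sigma M_n(R),\qquad H'_\sigma=\sigma^{-1}H_\sigma\sigma=1+M_n(R)\sigma .
\]
Let $\phi_\sigma$ and $\phi'_\sigma$ be the constant terms of $\phi$ along them.

Suppose $H$ is a rational pro-unipotent subgroup of $P\cap\gamma^{-1}P\gamma$, with $\gamma\in\Gamma$. It acts with determinant one on the finite dimensional quotients of $L_0$ and of $L_0\gamma$ by $t^NL_0$. So $J_n(\gamma,ug)=J_n(\gamma,g)$ for $u\in H$, and constant terms satisfy
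\begin{equation}\label{conj}
\phi_{\gamma H\gamma^{-1}}(\gamma g)=J_n(\gamma,g)\,\phi_H(g).
\end{equation}

The spaces $\CV=M_n(R)/\sigma M_n(R)$ and $\CV'=M_n(R)/M_n(R)\sigma$ are dual under $\Res\,\tr(\sigma^{-1}xy)$. Their points with invertible constant term, which we mark by a star, are $H_\sigma\bs P(\BQ)$ and $P(\BQ)/H'_\sigma$. We use Schwartz functions on $\CV_\BA$ and $\CV'_\BA$ whose finite part is the characteristic function of the integral points. Define
\begin{align*}
Z(s,\Psi)&=\int_{P(\BQ)\bs P(\BA)}\phi(b)\,(\N b)^{s}\sum_{x\in\CV^*}\Psi(xb)\,db,\\
Z'(s,\Psi')&=\int_{P(\BQ)\bs P(\BA)}\phi(b)\,(\N b)^{-s}\sum_{y\in\CV'^*}\Psi'(b^{-1}y)\,db .
\end{align*}
For $b$ over a Siegel set, the sum over the points with a given constant term $x_0$ is at most $\|b_0\|^B$ times a rapidly decreasing function of $x_0b_0$. The same holds on $\CV'$. So by Lemma \ref{growth} both integrals converge absolutely in a right half plane, where they are continuous in the Schwartz function.

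Poisson summation gives $\sum_\CV\Psi(xb)=(\N b)^{-c}\sum_{\CV'}\hat\Psi(b^{-1}y)$. Suppose that $\Psi$ vanishes where $\det x_0=0$ at infinity, and that $\hat\Psi$ vanishes where $\det y_0=0$ at infinity. Splitting the integrals at $\N b=1$ then shows that
\begin{equation}\label{tate}
Z(s,\Psi)=Z'(c-s,\hat\Psi)\quad\text{is an entire function.}
\end{equation}

For $g\in P$, let $\Psi_g$ have as its real component the density of the image of $\nu_\infty$ under $a\mapsto ga\in\CV_\BR$. Densities are taken for the Lebesgue measure in which the integral points have covolume one.

\begin{lem}\label{gauss}
In the respective half planes of convergence,
\begin{align*}
Z(z+c,\Psi_g)&=\CZ(z,\phi)\,(\N g)^z\phi_\sigma(g),\\
Z'(-z,\hat\Psi_g)&=r^{-c(z+c/2)}\CZ(-z-c,\bar\phi)\,(\N g)^z\phi_\sigma(g).
\end{align*}
\end{lem}

\begin{proof}
On $H_\sigma\bs P$, the additive measure is $(\N b)^c$ times the invariant one. So the first integral unfolds to $\int\phi_\sigma(ga)\N(ga)^zd\nu(a)$. Taking constant terms commutes with $T(\xi)$, which gives the first formula.

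Choose $g'\in P$ with $g\in\sigma g'K$, so that $\N g=r^c\N g'$. The real component of $\hat\Psi_g(y)$ is $e^{-\pi|y\sigma^{-1}g|^2}$, with the quotient norm modulo $L_0$. Since $K$ acts by isometries, this is $e^{-\pi|yg'|^2}$, with the norm modulo $L_0\sigma g'$. Thus it equals $j(\sigma,g')^n$ times the density of the image of $\nu_\infty$ under $a\mapsto ag'^{-1}\in\CV'_\BR$.

By normality, the eigenvalue of $T^\vee(\xi)$ on $\phi$ equals that of $T(\xi)$ on $\bar\phi$. Unfolding as before, we get
\[
Z'(-z,\hat\Psi_g)=j(\sigma,g')^n\,\CZ(-z-c,\bar\phi)\,(\N g')^{z+c}\phi'_\sigma(g').
\]
By \eqref{conj}, $\phi_\sigma(g)=j(\sigma,g')^nr^{c^2/2}(\N g')^c\phi'_\sigma(g')$. The second formula follows.
\end{proof}

The function $\Psi_g$ does not have the vanishing required in \eqref{tate}. We shall correct it by a differential operator, and must then show that this operator does not annihilate $\phi_\sigma$.

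\subsection{Step 3: Descent}
Let $V_1,V_2$ be free abelian groups of the same rank $d\ge0$, and let $\epsilon:V_2\to V_1$ be a homomorphism. For $A\in\Hom(V_1,V_2)_\BR$ put $\Delta(A)=\det(1+\epsilon A)$. The set $G_\epsilon=\{\Delta\ne0\}$ is a group under $A\circ B=A+B+A\epsilon B$. Let $\partial$ be the matrix of partial derivatives in $A$. Left translation by $B$ multiplies both $\det\partial$ and $\Delta$ by $\Delta(B)$, in the sense that $\Delta\det\partial$ is invariant. So the composite operator
\[
\mathsf D=(\det\partial)\;\Delta^{n+1}\,(\det\partial)^n
\]
is left invariant. For primitive subgroups $W_i\subset V_i$ with $\epsilon W_2\subset W_1$, the group $N_W=\Hom(V_1/W_1,W_2)$ is abelian and unipotent. Call it \textbf{large} if $\mathrm{rank}\,W_1<\mathrm{rank}\,W_2$.

\begin{lem}\label{descent}
Let $F$ be a smooth function on $G_\epsilon/G_\epsilon(\BZ)$ whose constant terms along all large $N_W$ vanish. If $\mathsf D(|\Delta|^zF)=0$ for all $z$, then $F=0$.
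\end{lem}

\begin{proof}
If $\epsilon$ is injective, then $|\Delta|^{-z}\mathsf D(|\Delta|^zF)$ is a polynomial in $z$ with leading term $(\det\epsilon)^{n+1}z^{d(n+1)}F$, and we are done. Otherwise we use induction on $d$.

Take a primitive $e\in\ker\epsilon$. The group $N=\Hom(V_1,\BZ e)$ is large. Right multiplication by it is ordinary translation, and preserves $\Delta$. So $F$ has a Fourier expansion $\sum F_v$ along $N$, over the nonzero $v\in V_1$, and each $F_v$ satisfies the same differential equations.

The subgroup $G_v=\{A:Av=0\}$ normalizes $N$ and fixes the character $v$. Hence, for fixed $B$, the function $A\mapsto F_v(B\circ A)$ on $G_v$ descends to $G_{\epsilon'}/G_{\epsilon'}(\BZ)$. Here $\epsilon'$ is the induced map from $V_2/\BZ e$ to $V_1/(V_1\cap\BQ v)$. Expand $\det\partial$ along the row of $e$. On functions with the character $v$ it acts as a nonzero multiple of the corresponding operator for $\epsilon'$. Also $\Delta$ restricts to the corresponding function for $\epsilon'$. So the descended function satisfies the equations in rank $d-1$.

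A large pair $W'$ for $\epsilon'$ has as its preimage a large pair $W$, and $N_W\subset G_v$ maps onto $N_{W'}$. The constant term of $F_v$ along $N_W$ is a Fourier coefficient of the constant term of $F$, so it vanishes. By induction $F_v=0$.
\end{proof}

\subsection{Step 4: The Functional Equation}

\begin{proof}[Proof of Theorem \ref{B}]
By continuity $\phi_{t^N}\neq0$ for large $N$. Among all $\sigma$ with $\phi_\sigma\ne0$, choose one with $c$ minimal. Put $\sigma^+=t^{-1}\sigma$. Let $V_1$ and $V_2$ be the integral points of $R^n/tR^n$ and $\sigma^+R^n/\sigma R^n$, formed from column vectors. Let $\epsilon=\sigma^+(0)$ be the natural map between them.

The elements $u_A=1+\sigma^+A$, $A\in G_\epsilon$, normalize $H_\sigma$ and satisfy $u_Au_B\equiv u_{A\circ B}$ modulo $H_\sigma$. They act on $\CV_\BR$ by $x\mapsto x+\sigma^+Ax_0$, with determinant $\Delta(A)^n$. So
\begin{equation}\label{translate}
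\Psi_g(u_Ax)=|\Delta(A)|^{-n}\Psi_{u_A^{-1}g}(x).
\end{equation}
The function $F_g(A)=\phi_\sigma(u_A^{-1}g)$ is right invariant under $G_\epsilon(\BZ)$. It is smooth, by \eqref{translate}, Lemma \ref{gauss} and the fact that $\CZ\not\equiv0$.

We claim that $F_g$ has zero constant term along every large $N_W$. Let $tL_1\subset R^n$ and $L_2\subset\sigma^+R^n$ be the preimages of $W_{1,\BQ}$ and $W_{2,\BQ}$. Then $L_2\subset tL_1$, and
\[
\dim L_1/L_2=c+\mathrm{rank}\,W_1-\mathrm{rank}\,W_2<c .
\]
The group $H=1+\Hom_R(L_1,L_2)$ is conjugate under $\Gamma$ to some $H_{\sigma'}$ with this smaller colength. Moreover $H$ lies in the pro-unipotent subgroup of $P$ generated by $H_\sigma$ and the $u_A$ with $A\in N_W$. By minimality and \eqref{conj}, the constant term of $\phi$ along $H$ vanishes. Since $H$ is subnormal in the larger group, the constant term along that group vanishes too. This proves the claim.

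Now consider the polynomial in $z$
\[
q(z,g)=\mathsf D\big(|\Delta|^{-n-z}F_g\big)(0).
\]
We have $F_g(B\circ A)=F_{u_B^{-1}g}(A)$, and $\mathsf D$ is left invariant. So by Lemma \ref{descent} there is a $g$ for which $q(z,g)$ is not the zero polynomial. For this $g$ put
\[
\Psi(x)=\mathsf D\big(A\mapsto\Psi_g(u_Ax)\big)(0).
\]
Let $\partial_x$ be the matrix of derivatives on $\CV_\BR$ in the directions $\sigma^+E_{ij}$. On the affine space $x+\sigma^+M_n$ we have $\det\partial=\det x_0\cdot\det\partial_x$, with $x_0$ regarded as fixed. Therefore
\[
\Psi=(\det\partial_x)\,(\det x_0)^{n+1}\,(\det\partial_x)^n\,\Psi_g .
\]
This vanishes where $\det x_0=0$, because $\det\partial_x$ has order $n$. The Fourier transform turns $\det\partial_x$ into a multiple of $\det y_0$, so $\hat\Psi$ vanishes where $\det y_0=0$. Thus \eqref{tate} applies.

By \eqref{translate} and Lemma \ref{gauss}, the two sides of \eqref{tate} at $s=z+c$ are
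\[
q(z,g)(\N g)^z\,\CZ(z,\phi)\qquad\text{and}\qquad q(z,g)(\N g)^z\,r^{-c(z+c/2)}\CZ(-z-c,\bar\phi).
\]
Hence $\CZ(z,\phi)$ is meromorphic, its poles lie among the zeros of $q(z,g)$, and
\[
\CZ(z,\phi)=r^{-c(z+c/2)}\CZ(-z-c,\bar\phi).
\]
With $s=z+(n+1)/2$ and $\iota=c-n$, this is the functional equation of Theorem \ref{B}. The other assertions were proved in Step 1.
\end{proof}

\end{document}
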